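\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{informal}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (Informal).} \itshape}{\par\medskip}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Max-Min Diverse Solutions of Dynamic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to compute $k$ solutions of a combinatorial problem whose smallest pairwise weighted Hamming distance is as large as possible, when $k$ is part of the input. Constant-factor approximations are known for only a few problems, such as matroid bases. We obtain the ratio $\frac12-\eps$ for every problem whose solutions are generated by a dynamic program, modeled as a circuit of unions and disjoint products.

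For shortest paths, and for every problem definable in monadic second-order logic on graphs of bounded treewidth, our algorithm is randomized and runs in time polynomial in the input size and in~$k$. The ratio is optimal: achieving $\frac12+\eps$ is $\mathsf{NP}$-hard already for shortest paths.

For an arbitrary dynamic program of size~$s$, we give a deterministic algorithm with run time $s^{O(1)}k^{\log\log\cdots\log k}$, for any fixed number of logarithms. It applies to longest common subsequences, where max-min approximability was open. It also applies to scheduling on a fixed number of unrelated machines, where it exceeds the makespan target by a factor of only $1+\eps$.
\end{abstract}

\section{Introduction}

Dynamic programming is a basic method for routing, packing, sequencing and scheduling problems. Its table describes a family $F\subseteq2^E$ of solutions, usually of exponential size, and the standard traceback returns one of them. We ask whether one can efficiently extract $k$ solutions that are nearly as far apart as possible.

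This question belongs to the diverse-solutions paradigm~\cite{Baste}, in which a user receives several alternatives and chooses among them by criteria that the model omits. For the \emph{sum} of the pairwise distances, general approximation frameworks exist~\cite{Gao,Hanaka23,Galvez}. A large sum, however, does not prevent most of the solutions from nearly coinciding. Maximizing the \emph{minimum} distance prevents this, but almost all algorithms for that objective treat $k$ as a constant or a parameter. For a dynamic program, they typically run $k$ copies of the table in parallel.

Removing the restriction on $k$ is a recurring open problem. Bruchhold et al.~\cite{Bruchhold} approximate max-min diverse schedules on unrelated machines for fixed~$k$, and they single out unbounded $k$ as their main open question. Shida et al.~\cite{Shida} leave the same question open for strings spelled by a directed acyclic graph and for longest common subsequences. For matroid bases, a first constant factor was found only recently~\cite{Goswami}.

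We address the question for dynamic programs in general. By farthest insertion, it suffices to find one solution that is far from up to $k-1$ given ones. Tracking all these distances takes a table of size exponential in~$k$. Sampling from a fractional solution also fails, because one early choice can determine the entire solution, and then the distances are not concentrated.

\subsection{Our contributions}

Each element $e\in E$ has a weight $w_e\ge0$, and $d(X,Y)=\sum_{e\in X\sd Y}w_e$. Our benchmark is
\[
\OPT=\max_{X_1,\dots,X_k\in F}\ \min_{a<b}d(X_a,X_b).
\]
A \emph{$\rho$-approximation} returns $k$ members of $F$ with pairwise distances at least $\rho\cdot\OPT$. The family $F$ is given by a circuit of size~$s$, as defined in Section~\ref{sec:prelim}. We write $\log^{(c)}$ for the $c$-fold iterate of $x\mapsto\max\{1,\log_2x\}$. Table~\ref{tab} lists the results.

\paragraph{General dynamic programs.}
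Our first algorithm makes no assumption on the circuit.

\begin{informal}{thm:general}
For all fixed $c$ and $\eps$, a $(\frac12-\eps)$-approximation can be computed deterministically in time $s^{O(1)}k^{\log^{(c)}k}$.
\end{informal}

This bound is polynomial whenever $k\le s^{1/\log^{(c)}s}$, but it falls slightly short of polynomial in general. The proof gives a stronger statement (Proposition~\ref{prop:profile}). Given $k$ sets, it lists solutions that reproduce every achievable vector of Hamming distances to these sets, up to a factor $1\pm\eps$ in each coordinate.

The main step reduces the number of distances that must be tracked. We split an unknown solution into small pieces. For each piece we compute a sequence of \emph{surrogates}, such that each of the $k$ distances is distorted by only a constant number of them. Short sequences suffice, because the pieces choose their surrogates independently. Computing a sequence is an instance of the original problem with far fewer distances, so the algorithm can be used to accelerate itself.

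\paragraph{Paths and bounded width.}
For two central classes of dynamic programs, a different argument gives polynomial time.

\begin{informal}{thm:poly}
For paths in a directed acyclic graph, and for dynamic programs over a tree with boundedly many states per node, there is a randomized $(\frac12-\eps)$-approximation with run time $s^{O(1)}k^{O(\eps^{-5})}$.
\end{informal}

If some solution has many independently replaceable parts, an error-correcting code already gives $k$ distant solutions. Otherwise, we show that a nearly farthest solution lies in a subfamily of VC-dimension $O(\log k)$. Within that subfamily, a random sample of elements controls all $k$ distances at once.

\paragraph{Hardness.}
Theorem~\ref{thm:hard} shows that the constant $\frac12$ cannot be improved, even for shortest paths with unit weights.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
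\textbf{Solution family}&\textbf{Ratio}&\textbf{Run time}&\\
\midrule
Any circuit&$\frac12-\eps$&$s^{O(1)}k^{\log^{(c)}k}$, deterministic&Theorem~\ref{thm:general}\\[2pt]
Paths in an acyclic digraph&$\frac12-\eps$&$s^{O(1)}k^{O(\eps^{-5})}$, randomized&Theorem~\ref{thm:poly}\\[2pt]
Circuits of width $\omega$&$\frac12-\eps$&$s^{O(1)}k^{O(\eps^{-5}\log\omega)}$, randomized&Theorem~\ref{thm:poly}\\[2pt]
Shortest paths&$\frac12+\eps$&$\mathsf{NP}$-hard&Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Guarantees for max-min diversity with $k$ in the input.}\label{tab}
\end{table}

\subsection{Related work}

The closest approximation result is due to Goswami et al.~\cite{Goswami}. For matroid bases they obtain the ratio $\frac16$ in polynomial time and $\frac12-\eps$ in time $|E|^{O(\eps^{-2}\log k)}$. For partition matroids they obtain~$\frac12$. Their arguments rely on basis exchange and swap rounding, which dynamic programs do not offer. Further guarantees are known for median strings~\cite{Chakraborty} and, under a different distance, for constraint satisfaction~\cite{GS}. For unrelated machines and fixed~$k$, Bruchhold et al.~\cite{Bruchhold} obtain the ratio $\frac12-\eps$ with makespan factor $2+\eps$.

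Max-sum diverse shortest paths can be found in polynomial time~\cite{Hanaka22}. The max-min version is $\mathsf{NP}$-hard, $\mathsf W[1]$-hard in~$k$, and fixed-parameter tractable in $k+\OPT$~\cite{Funayama}. Kumabe~\cite{Kumabe} extends the last result to dynamic programs and other domains, and Baste et al.~\cite{Baste} treat tree decompositions with $k$ as a parameter. We know of no earlier constant-factor approximation, polynomial in $k$, for shortest paths or for general problems on graphs of bounded treewidth. Proposition~\ref{prop:profile} is related to the approximation schemes for closest and farthest strings~\cite{LMW,Lanctot}, in which the solution is unconstrained.

We use several known ideas. Farthest insertion goes back to~\cite{Gonzalez,Ravi}. Recentering a family at a nearby solution appears in~\cite{Funayama,Kumabe}, and our surrogates are an approximate counterpart of the sunflowers in~\cite{Kumabe}. Section~\ref{sec:general} uses circuit balancing~\cite{VSBR}, the merging of core-sets~\cite{Indyk}, and the energy argument behind weak regularity and online query release~\cite{FK,GRU}. Section~\ref{sec:poly} uses Maurey's sampling argument~\cite{Pisier}, random separation~\cite{CCC}, and the $\eps$-net theorem~\cite{HW,BEHW}. Its dimension bound builds on the observation that unique shortest paths have bounded VC-dimension~\cite{Abraham}.

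\section{Preliminaries}\label{sec:prelim}

Let $n=|E|$ and $k\ge2$, and let the weights be rational. The \emph{support} $\supp F$ of a family is the union of its members. For families with disjoint supports, let $F\otimes F'=\{X\cup X'\mid X\in F,\ X'\in F'\}$.

\paragraph{Circuits.}
A \emph{circuit} is an acyclic digraph of gates, all reachable from an output gate. Each gate $g$ computes a family~$F_g$.
\begin{itemize}
\item An \emph{input gate} computes $\{\emptyset\}$ or $\{\{e\}\}$ for some $e\in E$.
\item A \emph{union gate} has one or two children and computes the union of their families.
\item A \emph{product gate} has two children $g',g''$ with disjoint supports and computes $F_{g'}\otimes F_{g''}$.
\end{itemize}
The output gate computes $F$, and the \emph{size} $s$ is $n$ plus the number of gates. This is the set version of decomposable negation normal form~\cite{Darwiche}. A \emph{parse tree} of $g$ follows one child at each union gate and both children at each product gate. Its \emph{yield} is the set of elements at its leaves. No element occurs twice in a parse tree, and $F_g$ is the set of all yields.

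In a \emph{path circuit}, each element $e$ occurs in at most one input gate, whose only parent is a product gate~$p_e$. The gates $p_e$ are distinct, and there are no other product gates. The source--sink paths of an acyclic digraph have such a circuit, by the recurrence $F_u=\bigcup_{e=(u,u')}\{\{e\}\}\otimes F_{u'}$.

A circuit has \emph{width} $\omega\ge2$ if its gates can be placed on the nodes of a rooted binary tree, at most $\omega$ per node, as follows. The output is at the root and the inputs are at leaves. Each element has its own leaf, which holds all input gates containing it. The children of a union gate are at the same node as the gate. The children of a product gate are at the two children of its node. For path circuits we set $\omega=2$ in run time bounds.

\paragraph{Segments.}
A \emph{segment} of a rooted tree is the subtree of a node, its \emph{top}, possibly with the subtree of one proper descendant, its \emph{hole}, deleted. A segment of a parse tree has \emph{type} $(g,h)$ if its top is the gate $g$ and its hole is the gate $h$, with $h=\bot$ if there is no hole. Let $F_{g:h}$ be the family of yields of such segments, and put $F_{g:g}=\{\emptyset\}$. For a product gate $g$ and a gate $h\ne g$,
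\[
F_{g:h}=(F_{g':h}\otimes F_{g''})\cup(F_{g'}\otimes F_{g'':h}),
\]
and for a union gate we take the union over the children. Hence each nonempty $F_{g:h}$ has a circuit of size $O(s)$, and additive functions can be maximized over the segments of a given type in polynomial time. Disjoint segments of a parse tree can be replaced independently by segments of the same types. In particular, their families have disjoint supports.

\paragraph{Two standard reductions.}
The first is proved in Appendix~\ref{app}. It lets us assume unit weights in Sections~\ref{sec:general} and~\ref{sec:poly}.

\begin{lemma}[Unit weights]\label{lem:unit}
At the loss of a factor $1-\eps$ in the ratio, an instance reduces in polynomial time to at most $n$ unit-weight instances of size $(s/\eps)^{O(1)}$. The reduction preserves path circuits and width.
\end{lemma}

\begin{lemma}[Farthest insertion]\label{lem:insert}
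Given fewer than $k$ sets, some member of $F$ has distance at least $\OPT/2$ from all of them.
\end{lemma}
\begin{proof}
By the triangle inequality, each given set is at distance less than $\OPT/2$ from at most one of the $k$ members of an optimal solution.
\end{proof}

\section{Hardness}

\begin{theorem}\label{thm:hard}
For every $\eps>0$, computing a $(\frac12+\eps)$-approximation is $\mathsf{NP}$-hard for shortest paths in an acyclic digraph, with unit lengths, unit weights, and $k$ given in unary.
\end{theorem}
\begin{proof}
It is $\mathsf{NP}$-complete to decide whether the edges of a tripartite graph can be partitioned into triangles~\cite{Colbourn}. Let the parts be $U,V,W$. We may assume that all three pairs of parts are joined by equally many edges. For each nonadjacent pair $(u,w)\in U\times W$, add the edge $uw$ and a new vertex of $V$ adjacent only to $u$ and~$w$. The new triangle is forced, so the answer is unchanged. Now $U$ and $W$ are completely joined, and the question is whether there are $k=|U||W|$ edge-disjoint triangles.

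Direct the edges from $U$ to $V$ and from $V$ to $W$, and discard the others. Add a source with arcs to $U$ and a sink with arcs from~$W$. Replace every vertex of $U\cup V\cup W$ by a path of $N$ arcs. All source--sink paths have the same length, and they correspond to the triangles. Edge-disjoint triangles share at most one vertex and give paths at distance at least~$4N$. Any other pair gives distance at most $2N+8$. Taking $N>2/\eps$ proves the claim.
\end{proof}

\section{General dynamic programs}\label{sec:general}

In this section, constants hidden by $O(\cdot)$ may depend on $c$ and on the accuracy parameters.

\begin{theorem}[General circuits]\label{thm:general}
Fix $c\in\mathbb N$ and $\eps>0$. There is a deterministic $(\frac12-\eps)$-approximation for max-min diversity on circuits with run time $s^{O(1)}k^{\log^{(c)}k}$.
\end{theorem}

A family $P$ has \emph{degree} $D$ if all its members have exactly $D$ elements. Let $D\ge1$, and suppose that $K\ge2$ subsets of $E$, called \emph{tests}, are given. Two members $X,Y$ of $P$ are \emph{$\delta$-close on a test $C$} if
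\[
\bigl||X\cap C|-|Y\cap C|\bigr|\le\delta\,(D+|C\cap\supp P|).
\]
They are \emph{$\delta$-close} if this holds on every test. A \emph{$\delta$-net} is a subfamily of $P$ that contains a $\delta$-close set for each member of~$P$. The right-hand side is additive over products, so closeness in each factor implies closeness in the product.

Most of the section is devoted to computing nets. We start with a quasi-polynomial algorithm, then construct surrogates, and finally combine the two recursively.

\subsection{Warm-up: merging nets}

The intersections of an unknown set with a sequence of queries can be predicted from a short string.

\begin{lemma}[Advice]\label{lem:advice}
Given $D$, $q$ and $\eta>0$, there are at most $(2q+1)^{1/(4\eta^2)}$ advice strings, each defining a polynomial-time procedure that answers $q$ queries $B\subseteq E$ online, with the following property. For every set $X$ of size $D$ and every deterministic adaptive choice of queries, some advice string makes all answers $a(B)$ satisfy $\bigl|a(B)-|X\cap B|\bigr|\le\eta(D+|B|)$.
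\end{lemma}
\begin{proof}
Maintain $y\in\mathbb Q^E$, initially zero. A \emph{correction} at a query $B\ne\emptyset$ adds $\pm\eta\frac{D+|B|}{|B|}\one_B$ to~$y$. The advice lists the corrections, each by a query index and a sign. After applying those for the current query, we answer $\langle y,\one_B\rangle$.

The right advice corrects in the direction of $|X\cap B|-\langle y,\one_B\rangle$ as long as the required bound fails. Each correction lowers $\|\one_X-y\|^2$ by at least $\eta^2(D+|B|)^2/|B|\ge4\eta^2D$. This quantity starts at~$D$, so there are at most $1/(4\eta^2)$ corrections.
\end{proof}

Apply the lemma with $\eta=\delta/2$ and the queries $C\cap\supp P$. Sets with the same advice receive the same answers and are therefore $\delta$-close. Hence
\begin{equation}\label{eq:packing}
\text{a subfamily of $P$ with no two $\delta$-close members has at most $(2K+1)^{1/\delta^2}$ members.}
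\end{equation}

We next need the balancing of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR}. Appendix~\ref{app} proves the version stated here.

\begin{lemma}[Balancing]\label{lem:balance}
Given a circuit of size $s$ for a family $F$ of degree $D\ge1$, one can compute in polynomial time a collection $\cP\ni F$ of nonempty families of positive degree, each with a circuit of size $O(s)$. Each $P\in\cP$ of degree at least $2$ is expressed as a union of products of at most five members of $\cP$, each of at most half the degree of~$P$.
\end{lemma}

Fix an integer $\lambda\ge2$. Call $P\in\cP$ \emph{small} if its degree is at most $\max\{1,D/\lambda\}$. Suppose that a list $\cL_P\subseteq P$ is given for every small~$P$. Define $P^*=\cL_P$ for small $P$. For any other $P$, define $P^*\subseteq P$ by replacing each factor $P'$ in its expression by~$P'^*$.

\begin{lemma}[Merging]\label{lem:merge}
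For fixed $\delta>0$, one can compute a subfamily of $F$ that contains a $\delta$-close set for every member of $F^*$. The run time is $K^{O(\log^2\lambda)}$ times a polynomial in $s$ and the total length of the lists.
\end{lemma}
\begin{proof}
Give small families height $1$, and give any other family height one more than the largest height of its factors. Then $F$ has height at most $\kappa=\lceil\log_2\lambda\rceil+1$.

Process the families by increasing degree. The candidates for a small $P$ are the members of~$\cL_P$. For any other $P$, they are obtained from each product in its expression by uniting one kept set from each factor. Keep a maximal subfamily of candidates with no two $(\delta/\kappa)$-close members. By~\eqref{eq:packing}, at most $(2K+1)^{\kappa^2/\delta^2}$ sets are kept, which gives the run time.

Products preserve closeness, and each pruning step adds at most $\delta/\kappa$ to the error. By induction, if $P$ has height $i$, then every member of $P^*$ is $(i\delta/\kappa)$-close to a kept set.
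\end{proof}

With $\lambda=\max\{2,D\}$, the small families have degree $1$ and can be listed completely. This gives a net in time $s^{O(1)}K^{O(\log^2n)}$. To improve it, we need good lists for a much smaller value of~$\lambda$.

\subsection{Surrogates}

The next lemma handles all $K$ tests while computing nets for only about $N$ of them. The number $b$ of exceptions depends on neither $K$ nor~$N$.

\begin{lemma}[Surrogates]\label{lem:surrogate}
Fix $\delta\in(0,1)$ with $1/\delta$ integral. There are constants $\eta>0$ and $b$ with the following property. Given a circuit for a family $P$ of positive degree, $K$ tests and an integer $N$, one can compute a list $\cL_P\subseteq P$ of length $(K+N)^{O(1)}$ such that every $X\in P$ has a sequence $Y_1,\dots,Y_N\in\cL_P$ in which, for each test $C$, all but at most $b$ terms are $\delta$-close to $X$ on~$C$.

The algorithm computes and scans $(K+N)^{O(1)}$ many $\eta$-nets of $P$, each for at most $N+b$ tests. Its remaining work is polynomial.
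\end{lemma}
\begin{proof}
Let $D$ be the degree of $P$, and intersect all tests with $\supp P$. Put
\[
\eta=\delta^2/36,\qquad r=4/\delta^2,\qquad \beta=1/\eta+5,\qquad b=3r\beta.
\]
We run the following procedure with every advice string of Lemma~\ref{lem:advice}, for $q=K+N$. The list $\cL_P$ collects all sets $Y_j$ produced.

First query all tests. A set $Y$ \emph{overshoots} a test $C$ if $|Y\cap C|-a(C)>(\delta-\eta)(D+|C|)$, and \emph{undershoots} is defined symmetrically. We maintain a collection of \emph{recorded} queries with their answers, initially empty. Round $j=1,\dots,N$ has three steps.
\begin{enumerate}
\item Compute an $\eta$-net of $P$ with the recorded queries as tests. Choose a member $Y_j$ with
\begin{equation}\label{eq:match}
\bigl||Y_j\cap B|-a(B)\bigr|\le2\eta(D+|B|)\qquad\text{for every recorded }B.
\end{equation}
Abort if there is none.
\item Query $Y_j$ and record it. Abort if the answer $a_j$ is outside $[-2\eta D,(1+2\eta)D]$. Otherwise place $j$ in the \emph{bucket} $\lfloor a_j/(\eta D)\rfloor$. There are $\beta$ possible buckets.
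\item Suppose this bucket has not fired yet and contains $r$ indices whose sets all overshoot, or all undershoot, the same test. Then the bucket \emph{fires}, and one such test is recorded.
\end{enumerate}
At most $N+\beta\le N+b$ queries are recorded.

Fix $X\in P$ and consider the run with the right advice for~$X$. A member of the net that is $\eta$-close to $X$ satisfies~\eqref{eq:match}, and $a_j$ is within $2\eta D$ of $|X\cap Y_j|$. Thus the run does not abort.

We claim that a bucket receives fewer than $r$ indices after it fires. Suppose that bucket $u$ fires on a set $I$ of $r$ indices and a test $C$, and later receives a set $I'$ of $r$ further indices. Let
\[
z=\frac1r\Bigl(\sum_{i\in I}\one_{Y_i}-\sum_{j\in I'}\one_{Y_j}\Bigr).
\]
For indices $i<j$ in this bucket, \eqref{eq:match} with $B=Y_i$ gives
$(u-4)\eta D\le|Y_i\cap Y_j|\le(u+5)\eta D$. Expanding the square and using $u+5\ge0$, we obtain
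\[
\|z\|^2\le\frac{2D}{r}+2(u+5)\eta D-2(u-4)\eta D=\Bigl(\frac2r+18\eta\Bigr)D=\delta^2D.
\]
On the other hand, the sets indexed by $I$ all err on $C$ in the same direction, whereas those indexed by $I'$ satisfy~\eqref{eq:match} with $B=C$. Hence
\[
|\langle z,\one_C\rangle|>(\delta-3\eta)(D+|C|)\ge\delta\sqrt{D|C|}.
\]
This contradicts the Cauchy--Schwarz inequality and proves the claim.

Now fix a test $C$ and a bucket. Up to the round in which the bucket fires, or throughout if it never does, at most $r$ of its sets overshoot $C$ and at most $r$ undershoot it. Fewer than $r$ sets arrive afterwards. So at most $3r\beta=b$ sets err on $C$ in total. Every other $Y_j$ is $\delta$-close to $X$ on $C$, because $a(C)$ is within $\eta(D+|C|)$ of $|X\cap C|$.
\end{proof}

\subsection{Reducing the number of tests}

\begin{proposition}[Nets]\label{prop:net}
Fix $c\ge2$ and $\eps\in(0,1)$. Given a circuit of size $s$ for a family $F$ of degree $D\ge1$ and $K$ tests, an $\eps$-net can be computed deterministically in time $s^{O(1)}K^{O((\log^{(c)}K)^2)}$.
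\end{proposition}
\begin{proof}
Let $\delta=1/\lceil3/\eps\rceil$, and take $\eta$ and $b$ from Lemma~\ref{lem:surrogate}. For an integer $\lambda\ge1/\delta$ chosen below, put
\[
N=\bigl\lceil(3b/\delta)\,K^{1/(\delta\lambda)}\bigr\rceil=O(K).
\]
Balance the circuit. For families of degree $1$, let $\cL_P=P$. For the other small families, compute $\cL_P$ by Lemma~\ref{lem:surrogate}. Then apply Lemma~\ref{lem:merge}.

\emph{Correctness.} It suffices to show that every $X\in F$ is $2\delta$-close to a member of~$F^*$. Expanding the balanced expressions partitions $X$ into pieces $X_i\in P_i$. The families $P_i$ are small and have disjoint supports, and any choice of sets from the lists $\cL_{P_i}$ has its union in~$F^*$. Keep the pieces of degree~$1$. Replace each other piece, independently, by a uniformly random term of its surrogate sequence. Call the result~$Y$.

Fix a test $C$. A piece is \emph{bad} if its replacement is not $\delta$-close to it on $C$, which happens with probability at most $b/N$. Let $D_i$ be the degree of $P_i$, and let $Z$ be the total degree of the bad pieces. A bad piece changes the intersection with $C$ by at most $D_i$, so
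\[
\bigl||X\cap C|-|Y\cap C|\bigr|\le\delta(D+|C\cap\supp F|)+Z.
\]
For the replaced pieces, the numbers $\xi_i=\lambda D_i/D$ lie in $[0,1]$ and sum to at most~$\lambda$. Put $\tau=\delta N/b\ge3K^{1/(\delta\lambda)}$. Convexity gives $\tau^{\xi_i}-1\le\xi_i\tau$, and therefore
\[
\mathbb E\,\tau^{\lambda Z/D}\le\prod_i\Bigl(1+\frac bN\,\xi_i\tau\Bigr)\le e^{\delta\lambda}.
\]
By Markov's inequality, $\Pr[Z\ge\delta D]\le(e/\tau)^{\delta\lambda}<1/K$. Hence some outcome $Y$ is $2\delta$-close to $X$ on all tests.

\emph{Run time.} Write $T_\eps(s,K)$ for the time to compute an $\eps$-net. We have shown
\begin{equation}\label{eq:rec}
T_\eps(s,K)\le(sK)^{O(1)}\Bigl(K^{O(\log^2\lambda)}+T_\eta\bigl(O(s),K'\bigr)\Bigr),\qquad K'=O\bigl(K^{1/(\delta\lambda)}\bigr).
\end{equation}
We use induction on $c$, for all accuracies at once. For $c=2$, take $\lambda=\lceil\log_2K\rceil/\delta$, so that $K'=O(1)$. An exact net for constantly many tests takes polynomial time: at each gate, keep one set for each vector of intersection sizes. Since $\log\lambda=O(\log^{(2)}K)$, the claim follows.

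To pass from $c$ to $c+1$, put $\ell=\log^{(c)}K$ and $\lambda=\lceil\ell^2\rceil/\delta$. By induction, each call in~\eqref{eq:rec} costs
\[
s^{O(1)}(K')^{O(\ell^2)}=s^{O(1)}2^{O(\ell^2)}K^{O(1)}=(sK)^{O(1)},
\]
because $\ell^2=O(\log K)$. Finally, $\log\lambda=O(\log^{(c+1)}K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Recentering turns the additive guarantee of a net into a multiplicative one.

\begin{proposition}[Distance profiles]\label{prop:profile}
Fix $c\in\mathbb N$ and $\eps\in(0,1)$. Given a circuit for $F$ with unit weights and sets $C_1,\dots,C_K\subseteq E$, one can compute in time $s^{O(1)}K^{\log^{(c)}K}$ a list $\cL\subseteq F$ such that every $X\in F$ has some $Y\in\cL$ with
\[
|d(Y,C_i)-d(X,C_i)|\le\eps\,d(X,C_i)\qquad\text{for all }i.
\]
\end{proposition}
\begin{proof}
Consider each $A\in\{C_1,\dots,C_K\}$. Add $A$ to $\cL$ if $A\in F$, which linear optimization decides. For each $D\in\{1,\dots,n\}$, the family $\{X\sd A\mid X\in F,\ d(X,A)=D\}$ is empty or has a circuit of size $s^{O(1)}$; see Appendix~\ref{app}. Compute an $(\eps/6)$-net of it for the tests $C_i\sd A$, and add $Y'\sd A$ to $\cL$ for every member $Y'$ of the net. We use Proposition~\ref{prop:net} with $c+1$ in place of~$c$. The run time follows from $(\log^{(c+1)}K)^2=o(\log^{(c)}K)$.

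Let $X\in F$, let $A$ be a given set nearest to $X$, and let $D=d(X,A)$. The case $D=0$ is clear. Otherwise, use the identity
\begin{equation}\label{eq:identity}
d(Y,C)=d(Y,A)+d(C,A)-2\,|(Y\sd A)\cap(C\sd A)|.
\end{equation}
The net provides $Y$ with $d(Y,A)=D$ and $|d(Y,C_i)-d(X,C_i)|\le\frac\eps3(D+d(C_i,A))$. It remains to note that $D+d(C_i,A)\le2D+d(X,C_i)\le3d(X,C_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:unit} and start with any solution. Then, $k-1$ times, apply Proposition~\ref{prop:profile} to the solutions chosen so far, and add the member of $\cL$ whose minimum distance to them is largest. By Lemma~\ref{lem:insert}, the overall ratio is at least $(1-\eps)^2/2\ge\frac12-\eps$.
\end{proof}

\section{Paths and bounded width}\label{sec:poly}

In this section, all hidden constants are absolute.

\begin{theorem}[Polynomial time]\label{thm:poly}
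Let $\eps\in(0,\frac12)$. For path circuits and for circuits of width $\omega$, a randomized algorithm returns a $(\frac12-\eps)$-approximation with probability at least $\frac23$, in time $s^{O(1)}k^{O(\eps^{-5}\log\omega)}$.
\end{theorem}

We may assume $\OPT\ge1$. The algorithm tries every value $Q\in\{1,\dots,n\}$ and returns its best output, so we analyze the run with $Q=\OPT$. Set
\[
\delta=\frac1{\lceil137/\eps\rceil},\qquad
L=\frac{256\lceil\log_2(2k)\rceil}{\delta^2},\qquad
\theta=\frac{2Q}L,\qquad
t=\Bigl(\frac{200}\delta\Bigr)^2.
\]
We first cut parse trees into segments that admit little variation. We then replace these segments by canonical ones, bound the VC-dimension of the resulting family, and search that family by sampling.

\subsection{Cutting into narrow segments}

\begin{lemma}[Cutting trees]\label{lem:cut}
Consider a rooted tree with at most two children per node, in which some segments are declared heavy. For every integer $L'\ge1$, either there are $L'$ disjoint heavy segments, or one can delete at most $4L'$ nodes, including the root, so that at most $8L'$ components remain and each is a non-heavy segment.
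\end{lemma}
\begin{proof}
Take a maximal collection of disjoint inclusion-minimal heavy segments, and suppose it has fewer than $L'$ members. Let $S$ be the closure of their tops, their holes and the root under lowest common ancestors. Then $|S|\le4L'$. After deleting $S$, the top of each component is a child of a node of $S$, so there are at most $8L'$ components. By the closure, at most one node of $S$ has its parent in a given component. Each component is thus a segment.

A component that meets a chosen segment is properly contained in it, so it is not heavy. Any other component is not heavy by maximality.
\end{proof}

For each type $(g,h)$ that occurs, fix one member of $F_{g:h}$ and compute a member farthest from it. Call the type, and its segments, \emph{wide} if this distance exceeds $\theta$, and \emph{narrow} otherwise. A narrow family has diameter at most~$2\theta$.

Let $V(g)$ be the largest number of disjoint wide segments in a parse tree of $g$, and let $V(\bot)=0$. We compute it bottom-up. It is the maximum of the ordinary value (zero at inputs, the maximum over the children at unions, their sum at products) and of $1+V(h)$ over the wide types $(g,h)$.

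Suppose that some parse tree has $L$ disjoint wide segments. Each has two alternatives at distance more than $\theta$, so every word in $\{0,1\}^L$ selects a solution. A Hamming ball of radius $L/4$ contains at most an $e^{-L/8}<1/k$ fraction of these words. A greedy search in time $2^{O(L)}$ therefore finds $k$ words at pairwise distance at least~$L/4$. Their solutions have pairwise distance at least $L\theta/4=Q/2$, and we are done.

From now on we assume the opposite. By Lemma~\ref{lem:cut}, \emph{every parse tree of the output gate splits into at most $4L$ single nodes and at most $8L$ narrow segments}.

\subsection{Canonical solutions}

In both circuit classes, a gate occurs at most once in a parse tree. Number the wires from union gates to their children. For $\gamma\in\mathbb Q^E$, compare the segments of a given type first by the $\gamma$-weight of their yields. Break ties by $\sum 2^i$ over the wires $i$ that they choose. The maximum is unique, and we call it \emph{$\gamma$-best}. Both criteria are additive, so
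\begin{equation}\label{eq:best}
\text{every segment contained in a $\gamma$-best segment is $\gamma$-best.}
\end{equation}

Given $\gamma_1,\dots,\gamma_t$, call a parse tree \emph{canonical} if it has at most $4L$ \emph{cut nodes}, including the root, such that each component of the rest is a $\gamma_j$-best segment for some~$j$. Let $\cH=\cH(\gamma_1,\dots,\gamma_t)\subseteq F$ be the family of yields of canonical parse trees.

Linear functions can be maximized over $\cH$ in polynomial time. The table is indexed by a gate, a bound on the number of cut nodes in its subtree, and whether the gate is itself cut. A cut gate uses the ordinary recurrence and divides the remaining bound among its children. An uncut gate $g$ chooses $h$ and $j$, takes the $\gamma_j$-best segment of type $(g,h)$, and continues at the cut gate $h$ unless $h=\bot$.

Now let fewer than $k$ solutions, the \emph{centers}, be given. Let $X\in F$ maximize the distance to the nearest center. Call this distance $R$, and let $A$ be a center attaining it. Lemma~\ref{lem:insert} gives $R\ge Q/2$. For a set $C$, put $v_C=\one_E-2\cdot\one_C$, so that
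\[
d(Y,C)-d(X,C)=\langle\one_Y-\one_X,v_C\rangle.
\]

\begin{lemma}[A distant canonical solution]\label{lem:canonical}
There are $\gamma_1,\dots,\gamma_t$, each an average of $t$ vectors $v_C$ of centers, and a set $Y\in\cH(\gamma_1,\dots,\gamma_t)$ such that $d(Y,A)\le65R$ and $d(Y,C)\ge(1-3\delta)R$ for every center~$C$.
\end{lemma}
\begin{proof}
Split a parse tree of $X$ into single nodes and narrow segments. Let $\mathcal B$ be the family obtained by replacing these segments in all possible ways. Every $Y\in\mathcal B$ satisfies
\[
\|\one_Y-\one_X\|^2=d(Y,X)\le16L\theta\le64R.
\]
In particular $d(Y,A)\le65R$, and centers with $d(X,C)>65R$ are automatically far from~$Y$. We ignore them. The other centers satisfy $\|v_C-v_X\|^2=4d(X,C)\le260R$. Note that $\sqrt{64\cdot260}\le129$.

Let $\Gamma$ be the finite set of averages of $t$ vectors $v_C$ of these centers, with repetition. For $\gamma\in\Gamma$, let $y_\gamma$ be the indicator vector of the member of $\mathcal B$ that uses only $\gamma$-best segments. Then $\langle y_\gamma-\one_X,\gamma\rangle\ge0$.

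Let $\bar v$ be any convex combination of the~$v_C$. Averaging $t$ independent samples from this combination shows that some $\gamma\in\Gamma$ has $\|\gamma-\bar v\|^2\le260R/t$. Hence $\langle y_\gamma-\one_X,\bar v\rangle\ge-129R/\sqrt t\ge-\delta R$. By the minimax theorem, there is a distribution on $\Gamma$ for which $\bar y=\mathbb E\,y_\gamma$ satisfies
\[
\langle\bar y-\one_X,v_C\rangle\ge-\delta R\qquad\text{for all }C.
\]
Sample $\gamma_1,\dots,\gamma_t$ independently from this distribution, and let $\hat y=\frac1t\sum_jy_{\gamma_j}$. For all $C$,
\[
|\langle\hat y-\bar y,v_C\rangle|\le|\langle\hat y-\bar y,v_X\rangle|+\sqrt{260R}\,\|\hat y-\bar y\|.
\]
The right-hand side does not depend on~$C$. Since $\langle y_\gamma-\one_X,v_X\rangle=\|y_\gamma-\one_X\|^2\le64R$, its expectation is at most $(64+129)R/\sqrt t\le\delta R$. Fix a sample that attains this bound.

Finally, replace each narrow segment by the $\gamma_j$-best one for an independent uniform index~$j$. The resulting set $Y$ lies in $\cH\cap\mathcal B$ and has mean $\hat y$, so $\mathbb E\,d(Y,C)\ge(1-2\delta)R$. Each segment changes $d(Y,C)$ by at most $2\theta$, and $8L(2\theta)^2\le512R^2/L$. Hoeffding's inequality gives
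\[
\Pr\bigl[d(Y,C)<(1-3\delta)R\bigr]\le e^{-\delta^2L/256}<1/k.
\]
A union bound over the centers completes the proof.
\end{proof}

\subsection{Bounding the VC-dimension}

A set $M$ is \emph{shattered} by $\cH$ if every subset of $M$ is a \emph{trace} $H\cap M$ with $H\in\cH$. The VC-dimension is the largest size of a shattered set. The following bound does not depend on $s$, although there may be $s^{\Omega(L)}$ choices of cut nodes.

\begin{lemma}\label{lem:vc}
The family $\cH$ has VC-dimension $O(L\log(\omega t))$.
\end{lemma}
\begin{proof}
Choose an integer $q=O(\log(\omega t))$ with $2^q>\max\{q^2t+1,\omega^2t\}$, and put $L'=4L+1$. Let $|M|>12L'q$. We find $L'$ disjoint groups of $q$ elements of $M$, and disjoint \emph{regions} of gates, one per group, with the following property: the canonical parse trees with no cut node in a region have fewer than $2^q$ traces on its group.

This suffices. Choose a missing trace on each group. A canonical parse tree realizing all of them would need $L'>4L$ cut nodes, so $M$ is not shattered.

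\emph{Path circuits.} We may assume that $p_e$ exists for every $e\in M$. Order the union and product gates topologically, and form groups of $q$ elements that are consecutive among the gates $p_e$ with $e\in M$. The region of a group consists of the gates from its first to its last $p_e$, together with their element inputs. Consider a canonical parse tree with no cut node in the region and a nonempty trace, whose first and last elements are $e$ and~$e'$. If $e\ne e'$, the segment with top $p_e$ and hole $p_{e'}$ lies in the region. It contains no cut node, so it is $\gamma_j$-best for some $j$ by~\eqref{eq:best}. In either case, $(e,e',j)$ determines the trace. There are at most $q^2t+1$ traces.

\emph{Width $\omega$.} Call a segment of the underlying tree heavy if it contains the leaves of at least $q$ elements of~$M$. As $|M|>4L'+8L'q$, Lemma~\ref{lem:cut} gives $L'$ disjoint heavy segments. Each provides a group, and its region consists of the gates placed on it. The part of a parse tree inside a region is a segment of one of at most $\omega^2$ types. If it has no cut node, then it is $\gamma_j$-best for some $j$ by~\eqref{eq:best}. There are at most $\omega^2t$ traces.
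\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

We use the $\eps$-net theorem~\cite{HW,BEHW} in the following form. For a family of subsets of $W$ with VC-dimension at most $\nu$, a sample of $O((\nu\log(1/\delta)+\log(1/p))/\delta)$ independent uniform elements meets, with probability at least $1-p$, every member of size at least $\delta|W|$. Let $m_0\ge4\ln(4k)$ be such a sample size for $p=1/(4k)$ and the bound of Lemma~\ref{lem:vc}. Then
\[
m_0/\delta=O(\eps^{-5}\log\omega\log k).
\]

\begin{proof}
We describe one insertion step. Add unused elements to $E$ so that all distances between solutions are at most~$n/2$. Try every $R\in\{1,\dots,n\}$, every center $A$, and all of the at most $k^{t^2}$ tuples $\gamma_1,\dots,\gamma_t$ allowed by Lemma~\ref{lem:canonical}. For each choice, repeat the following trial.
\begin{quote}
Draw $\lceil2nm_0/(\delta R)\rceil$ independent uniform elements of~$E$. Among the members of $\cH$ that agree with $A$ on all sampled elements, find one, $Y'$, that is farthest from~$A$.
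\end{quote}
A trial is one linear optimization over $\cH$, with a penalty of $n+1$ for each disagreement on the sample. Among all sets found, we insert one whose minimum distance to the centers is largest.

Consider the correct choice, and let $Y$ be given by Lemma~\ref{lem:canonical}. We have $d(Y,A)\le65R$, and $1-x\ge4^{-x}$ on $[0,\frac12]$. Hence the sample avoids $Y\sd A$ with probability $2^{-O(m_0/\delta)}$. Condition on this event. Then $d(Y',A)\ge d(Y,A)$, and the sampled elements are independent and uniform outside $Y\sd A$.

For a center $C$, let $W=(C\sd A)\setminus(Y\sd A)$. We claim that, with probability at least $1-1/(2k)$,
\begin{equation}\label{eq:leak}
|(Y'\sd A)\cap W|\le\delta\,(R+d(C,A)).
\end{equation}
This is trivial if $|W|<\delta R$. Otherwise the expected number of samples in $W$ is at least~$2m_0$. By Chernoff's bound, there are fewer than $m_0$ with probability at most $e^{-m_0/4}\le1/(4k)$. The family $\{(H\sd A)\cap W\mid H\in\cH\}$ has VC-dimension at most that of~$\cH$. So, except with a further probability $1/(4k)$, every member that avoids the sample has size below $\delta|W|$. This proves the claim.

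With conditional probability at least $\frac12$, inequality~\eqref{eq:leak} holds for all centers. Using~\eqref{eq:identity} and then $d(C,A)\le d(Y,C)+65R$, we get
\[
d(Y',C)\ge d(Y,C)-2\delta(R+d(C,A))\ge(1-2\delta)d(Y,C)-132\delta R\ge(1-137\delta)R.
\]
Thus $2^{O(m_0/\delta)}$ trials find a solution at distance at least $(1-\eps)Q/2$ from all centers, except with probability $1/(3k)$.

Starting from any solution, all $k-1$ insertions succeed with probability at least~$\frac23$. Together with Lemma~\ref{lem:unit}, the ratio is at least $(1-\eps)^2/2\ge\frac12-\eps$. The factors $2^{O(L)}$, $k^{t^2}$ and $2^{O(m_0/\delta)}$ are all bounded by $k^{O(\eps^{-5}\log\omega)}$, and the remaining work is polynomial.
\end{proof}

\section{Applications}

Given a linear cost, delete at each union gate the children that do not attain the optimal cost of that gate. The remaining circuit computes exactly the optimal solutions. This operation preserves path circuits and width.

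\begin{corollary}
For fixed $\eps$, there is a randomized $(\frac12-\eps)$-approximation, polynomial in the input size and in $k$, for each of the following families:
\begin{enumerate}
\item the shortest paths between two vertices of a graph or digraph with positive lengths;
\item the maximum-profit sets of disjoint intervals;
\item the vertex or edge sets that satisfy a fixed monadic second-order formula on a graph of bounded treewidth, or those among them of optimal linear cost.
\end{enumerate}
\end{corollary}
\begin{proof}
The arcs on shortest paths form an acyclic digraph, which gives a path circuit. For intervals, give each interval one product gate, whose other child is the union of $\{\emptyset\}$ and the gates of the later disjoint intervals. For the third item, the formula is recognized by a fixed finite automaton on a binary tree derived from a tree decomposition, where the membership of each element is read at its own leaf~\cite{Courcelle,ALS}. Gates for the states and transitions at each node form a circuit of constant width; see also~\cite{Amarilli}. Apply Theorem~\ref{thm:poly}.
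\end{proof}

The third item includes minimum vertex covers, dominating sets, Steiner trees and Hamiltonian cycles.

\begin{corollary}
For fixed $c$ and $\eps$, the following can be computed deterministically in time $|I|^{O(1)}k^{\log^{(c)}k}$, where $|I|$ is the input length:
\begin{enumerate}
\item a $(\frac12-\eps)$-approximation for the strings of equal length spelled by a labeled acyclic digraph, and for the longest common subsequences of a fixed number of strings;
\item for a fixed number of unrelated machines and a feasible target $T>0$, a collection of $k$ schedules of makespan at most $(1+\eps)T$ whose max-min diversity is at least $\frac12-\eps$ times the optimum among schedules of makespan at most~$T$.
\end{enumerate}
Here the distance of two schedules is the total weight $w_j$ of the jobs $j$ that they assign differently.
\end{corollary}
\begin{proof}
For strings, the elements are the pairs of a position and a letter. Longest common subsequences have such a digraph of polynomial size~\cite{Shida}. For schedules, the elements are the machine--job pairs $(i,j)$, with weight $w_j/2$. Round the processing times down to multiples of $\eps T/|J|$, where $J$ is the set of jobs. Use one table entry for each prefix of the jobs and each vector of rounded loads bounded by~$T$. The resulting family contains all schedules of makespan at most $T$, and only schedules of makespan at most $(1+\eps)T$. Apply Theorem~\ref{thm:general}.
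\end{proof}

\section{Future work}

The remaining gap for general circuits is the exponent $\log^{(c)}k$. Each level of our recursion roughly squares the required accuracy, so the hidden constants grow quickly with $c$, and the method does not give polynomial time. Our hardness result does not apply to constant width, where a ratio above $\frac12$ may be possible. Finally, our theorems require a small circuit. They do not cover perfect matchings in general graphs, minimum cuts, or scheduling with an unbounded number of machines.

\begin{thebibliography}{99}\small
\bibitem{Abraham} I.~Abraham, D.~Delling, A.~Fiat, A.~V. Goldberg, R.~F. Werneck. VC-dimension and shortest path algorithms. ICALP 2011.
\bibitem{Amarilli} A.~Amarilli, P.~Bourhis, L.~Jachiet, S.~Mengel. A circuit-based approach to efficient enumeration. ICALP 2017.
\bibitem{ALS} S.~Arnborg, J.~Lagergren, D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms}, 1991.
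\bibitem{Baste} J.~Baste, M.~R. Fellows, L.~Jaffke, T.~Masa\v r\'ik, M.~de Oliveira Oliveira, G.~Philip, F.~A. Rosamond. Diversity of solutions: An exploration through the lens of fixed-parameter tractability theory. \emph{Artif. Intell.}, 2022.
\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 1989.
\bibitem{Bruchhold} S.~Bruchhold, M.~Mnich, K.~Tammemaa, M.~Weber, M.~Xefteris, B.~Zondervan. Diverse schedules for makespan minimization on unrelated machines. arXiv:2610.28514.
\bibitem{CCC} L.~Cai, S.~M. Chan, S.~O. Chan. Random separation: A new method for solving fixed-cardinality optimization problems. IWPEC 2006.
\bibitem{Chakraborty} D.~Chakraborty, R.~Kundu, N.~Purohit, A.~K. Ruwanpathirana. Maximizing diversity in (near-)median string selection. arXiv:2602.10050.
\bibitem{Colbourn} C.~J. Colbourn. The complexity of completing partial Latin squares. \emph{Discrete Appl. Math.}, 1984.
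\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs I. \emph{Inf. Comput.}, 1990.
\bibitem{Darwiche} A.~Darwiche. Decomposable negation normal form. \emph{J. ACM}, 2001.
\bibitem{FK} A.~Frieze, R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.
\bibitem{Funayama} R.~Funayama, Y.~Kobayashi, T.~Uno. Parameterized complexity of finding dissimilar shortest paths. arXiv:2402.14376.
\bibitem{Galvez} W.~G\'alvez, M.~Goswami, A.~Merino, G.~Park, M.-T. Tsai, V.~Verdugo. A framework for the design of efficient diversification algorithms for packing and covering problems. arXiv:2501.12261.
\bibitem{Gao} J.~Gao, M.~Goswami, Karthik C.~S., M.-T. Tsai, S.-Y. Tsai, H.-T. Yang. Obtaining approximately optimal and diverse solutions via dispersion. arXiv:2202.10028.
\bibitem{Gonzalez} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.}, 1985.
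\bibitem{Goswami} M.~Goswami, V.~Livanos, P.~Manurangsi, A.~Merino, G.~Park, A.~Srinivasan. The power of sampling for finding far-apart bases in matroids. arXiv:2611.27934.
\bibitem{GS} M.~Goswami, A.~Srinivasan. On diverse solutions to Max-$k$-CSP and bounded degree $k$-SAT. arXiv:2609.33156.
\bibitem{GRU} A.~Gupta, A.~Roth, J.~Ullman. Iterative constructions and private data release. TCC 2012.
\bibitem{Hanaka23} T.~Hanaka, M.~Kiyomi, Y.~Kobayashi, Y.~Kobayashi, K.~Kurita, Y.~Otachi. A framework to design approximation algorithms for finding diverse solutions in combinatorial problems. AAAI 2023.
\bibitem{Hanaka22} T.~Hanaka, Y.~Kobayashi, K.~Kurita, S.~W. Lee, Y.~Otachi. Computing diverse shortest paths efficiently: A theoretical and experimental study. AAAI 2022.
\bibitem{HW} D.~Haussler, E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 1987.
\bibitem{Indyk} P.~Indyk, S.~Mahabadi, M.~Mahdian, V.~S. Mirrokni. Composable core-sets for diversity and coverage maximization. PODS 2014.
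\bibitem{Kumabe} S.~Kumabe. Max-distance sparsification for diversification and clustering. arXiv:2411.02845.
\bibitem{Lanctot} J.~K. Lanctot, M.~Li, B.~Ma, S.~Wang, L.~Zhang. Distinguishing string selection problems. \emph{Inf. Comput.}, 2003.
\bibitem{LMW} M.~Li, B.~Ma, L.~Wang. On the closest string and substring problems. \emph{J. ACM}, 2002.
\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem{Ravi} S.~S. Ravi, D.~J. Rosenkrantz, G.~K. Tayi. Heuristic and special case algorithms for dispersion problems. \emph{Oper. Res.}, 1994.
\bibitem{Shida} Y.~Shida, G.~Punzi, Y.~Kobayashi, T.~Uno, H.~Arimura. Finding diverse strings and longest common subsequences in a graph. CPM 2024.
\bibitem{VSBR} L.~G. Valiant, S.~Skyum, S.~Berkowitz, C.~Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.}, 1983.
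\end{thebibliography}

\appendix
\section{Circuit transformations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Assume $\OPT>0$. Let $f$ be a heaviest element on which a closest pair of an optimal solution differs; we try every candidate for~$f$. Then $w_f\le\OPT\le nw_f$. Put $u=\eps w_f/n$, and replace each element $e$ by
\[
\bigl\lfloor\min\{w_e,nw_f\}/u\bigr\rfloor\le n^2/\eps
\]
unit-weight copies, which are always chosen together. The new distance $d'$ satisfies
\[
\min\{d,nw_f\}-\eps w_f\le u\,d'\le d,
\]
so at most a factor $1-\eps$ is lost. A new solution is lifted to $F$ by linear optimization.

In a path circuit, $p_e$ becomes a chain of product gates, or a union gate with one child if $e$ has no copies. In a circuit of width $\omega$, the leaf of $e$ becomes a binary tree with one leaf per copy. Each new node holds two gates, one for no copies and one for all copies below it. If $e$ has no copies, its input gates become $\{\emptyset\}$.
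\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Since $F$ has a degree and subtrees can be exchanged, every $F_g$ has a degree $\deg g$. Every nonempty $F_{g:h}$ then has degree $\deg g-\deg h$. Let $\cP$ consist of the families $F_g$ and the nonempty families $F_{g:h}$ that have positive degree. Factors of degree $0$ equal $\{\emptyset\}$ and are omitted below.

Let $F_g$ have degree $D\ge2$. In a parse tree, descend as long as some child has degree above~$D/2$. This ends at a product gate $p$ of degree above $D/2$ whose children $p',p''$ have degree at most~$D/2$. Taking the union over all such $p$ gives
\[
F_g=\bigcup_pF_{g:p}\otimes F_{p'}\otimes F_{p''},
\]
and all three factors have degree at most $D/2$.

Let $F_{g:h}$ have degree $D\ge2$. On the path from $g$ to $h$, let $p$ be the last gate with $\deg p-\deg h>D/2$. It is a product gate. Let $p'$ be its child on the path and $p''$ its other child. Taking the union over all such choices gives
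\[
F_{g:h}=\bigcup_{p,p'}F_{g:p}\otimes F_{p':h}\otimes F_{p''}.
\]
The first two factors have degree at most $D/2$, and the third has degree at most~$D$. If its degree exceeds $D/2$, expand it by the first identity. This leaves at most five factors. In both identities, the inclusion from right to left and the disjointness of supports follow by gluing segments.
\end{proof}

\paragraph{Recentering.}
Given $A\subseteq E$, write $U_g=\supp F_g$. We build gates for the families $\{X\sd(A\cap U_g)\mid X\in F_g\}$. An input $\{\{e\}\}$ becomes $\{\emptyset\}$ if $e\in A$, and product gates are unchanged. At a union gate $g$, each child $g'$ is multiplied by the single set $A\cap(U_g\setminus U_{g'})$. Multiplying the output by $A\setminus\supp F$ gives a circuit for $\{X\sd A\mid X\in F\}$.

To keep only the sets of size $D$, split every gate into one gate for each cardinality $0,\dots,n$. A product becomes a union over the ways to divide the cardinality between its children. Empty and unreachable gates are discarded. The construction has size $s^{O(1)}$ and takes polynomial time.

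\end{document}
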